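\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\bf P}^k}
\newcommand{\CC}{{\bf C}}
\newcommand{\la}{\lambda}
\newcommand{\fL}{\{f_{\la}\}_{\la \in X}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\proof}{\noindent{\em Proof}.\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for the bifurcation current on $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Since the work of Ma\~n\'e--Sad--Sullivan \cite{MSS}, it has been known that the stability of a family of rational maps can be read either on its repelling cycles or on its critical orbits. Formulas of Przytycki \cite{Prz} and DeMarco \cite{DeM} show that it can also be read on the Lyapunov exponent. Bassanelli and Berteloot \cite{BB} carried this point of view over to holomorphic families $\fL$ of endomorphisms of $\PP$ of degree $d\ge 2$. They studied the sum $L(\la)$ of the Lyapunov exponents of the Green measure $\mu_\la$, and tied the current $dd^cL$ both to the repelling cycles and to the critical set.

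We give short proofs of these two main results, in their original generality. The first is Theorem 2.2 of \cite{BB}.

\medskip

\noindent{\bf Theorem \ref{motion}} {\it If the repelling cycles of every period $n\ge n_0$ move holomorphically over an open set $U\subset X$, then $L$ is pluriharmonic on $U$.}

\medskip

Up to a constant, $L(\la)$ is the $\mu_\la$-integral of a function which is pluriharmonic along each moving cycle, and by Briend--Duval \cite{BD} the cycles equidistribute towards $\mu_\la$. The difficulty is that this function has a logarithmic pole along the critical set, so that weak convergence does not apply to it.

Three ways around the pole are in use. The proof in \cite{BB} combines the plurisubharmonicity of $L$, a normal family lemma, and a bound for the mass of $\mu_\la$ near the critical set which comes from H\"older potentials. One may instead quote the approximation of $L$ by multipliers of cycles, as Berteloot and Buff do in \cite[Section 4]{BBu}; the work then lies in that approximation theorem, which requires a fine control of iterated inverse branches \cite{BDM,BDu}. Finally, Berteloot, Bianchi and Dupont \cite[Proposition 3.5]{BBD} pass to a limit measure on a compact space of holomorphic graphs, called an equilibrium web; this is the proof relied on in \cite{BJX}. For polynomial-like maps, see \cite{Ph} and \cite[Section 2.5]{DS}.

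We replace all of this by one inequality, valid for $t>0$ and for any harmonic function $u\ge0$ on the disc of radius $2$:
$$\min(u(0),t)\ \le\ \frac1{2\pi}\int_0^{2\pi}\min\big(u(e^{i\theta}),3t\big)\,d\theta\ \le\ \min(u(0),3t).$$
It is linear in the truncations of $u$, so it can be summed over the cycles. These truncations are bounded and continuous, so it survives the weak limit. When $t\to\infty$ the factor $3$ disappears, and the mean value property of $L$ remains. No compactness argument or estimate near the critical set is needed, nor the plurisubharmonicity of $L$. As in the proofs above, the equidistribution theorem is taken as known.

The inequality comes from Harnack's, which is a quantitative form of the Montel--Hurwitz argument in \cite[Lemma 2.3]{BB}. Truncations of the logarithm also appear in \cite{BB} and, for $k=1$, in \cite[Theorem 4.2]{Ph}. The step we have not met elsewhere is the comparison of two levels of truncation, which lets the mean value property itself pass to the limit.

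\medskip

The second result (Theorem 4.1 and Corollary 4.6 of \cite{BB}) involves the Green current $T$ of the family on $X\times\PP$, the critical divisor $C$, and the projection $p:X\times\PP\to X$.

\medskip

\noindent{\bf Theorem \ref{formula}} {\it The function $L$ is given by the explicit formula \eqref{F1}, and}
$$dd^cL=p_*\big(T^k\wedge[C]\big),\qquad T^{k+1}=0.$$

In \cite{BB} the expression of $dd^cL$ is obtained by differentiating \eqref{F1}. This takes a slicing theorem, and then a comparison of $f_\la$ with $f_\la^2$ to remove an unwanted term. Pham's approach \cite{Ph} rests on the slicing theory of horizontal currents. We use neither. For the smooth forms which approximate $T$, the three identities follow at once from the Poincar\'e--Lelong equation, and a single estimate lets us pass to the limit.

Here we claim only a shorter arrangement of classical ingredients. The integration by parts behind \eqref{F1} is that of \cite{BB} (see also \cite{BJ}), and the estimate is of Chern--Levine--Nirenberg type. Working with smooth metrics and then taking uniform limits is the usual way to handle Deligne's pairing \cite{Del}. The vanishing of the $(k+1)$-st power of the approximating forms is a familiar remark (compare \cite{DF} for $k=1$).

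\medskip

Section 1 collects the background. Sections 2 and 3 contain the two proofs and are independent of each other. We use no result of \cite{BB}, and we do not return to the applications given there, such as the bifurcation measure.

\section{Preliminaries}

We normalize $dd^c$ by $dd^c\log|\varphi|=[\varphi=0]$. The Fubini--Study form $\omega$ has potential $\log\|z\|$ on $\CC^{k+1}\setminus\{0\}$, and $\int\omega^k=1$. Functions on $\PP$ are identified with $0$-homogeneous functions of $z$. Throughout, $D:=(k+1)(d-1)$.

Our statements are local in $\la$. We therefore assume that $X$ is a ball and that, near $\overline X$, the family has a holomorphic lift $F_\la:\CC^{k+1}\to\CC^{k+1}$ by non-degenerate homogeneous maps of degree $d$.

\subsection{Green functions and currents}\label{green}

The functions $g_n(\la,z):=d^{-n}\log\|F_\la^n(z)\|-\log\|z\|$ are smooth on $X\times\PP$. Since $g_1$ is bounded and $(g_{n+1}-g_n)(\la,z)=d^{-n}g_1(\la,f_\la^n(z))$, they converge uniformly to a continuous function $g$. The function $G_\la(z):=g(\la,z)+\log\|z\|$ satisfies
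\begin{equation}\label{G}
G_\la(cz)=G_\la(z)+\log|c|,\qquad G_\la\circ F_\la=d\cdot G_\la .
\end{equation}
On $X\times\PP$ we set
$$T_n:=\omega+dd^cg_n,\qquad T:=\omega+dd^cg.$$
The form $d^nT_n$ is the pull-back of $\omega$ by the map $(\la,z)\mapsto f_\la^n(z)$, whose target has dimension $k$. Hence $T_n$ is smooth, closed and positive, and
\begin{equation}\label{van}
T_n^{k+1}=0 .
\end{equation}
For fixed $\la$, the same definitions with $dd^c$ acting on $z$ alone give $T_{n,\la}$ and the Green current $T_\la$ on $\PP$. The Green measure $\mu_\la:=T_\la^k$ is an $f_\la$-invariant ergodic probability measure \cite[Chapter 1]{DS}.

Products are those of Bedford and Taylor. If $R$ is a closed positive current and $v$ is continuous and p.s.h., then $dd^cv\wedge R:=dd^c(vR)$ is closed and positive. The products $dd^cv_1\wedge\dots\wedge dd^cv_j\wedge R$ are symmetric in the $v_i$, and weakly continuous under locally uniform convergence of the $v_i$ \cite[III.3]{Dem}. In particular, on $X\times\PP$ and likewise on each fibre,
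\begin{equation}\label{BT}
T_n^j\wedge R\longrightarrow T^j\wedge R .
\end{equation}

\subsection{Lyapunov exponents}

The sum of the Lyapunov exponents is $L(\la)=\int\log\Jac f_\la\,d\mu_\la$, where $\Jac$ is the modulus of the complex Jacobian in the Fubini--Study metric. Let $C\subset X\times\PP$ be the divisor of $\det F'_\la(z)$, and let $C_\la$ be its restriction to a fibre; multiplicities are counted. We put
$$h:=\log|\det F_\la'(z)|-D\log\|z\|,\qquad \psi:=h-Dg=\log|\det F_\la'(z)|-DG_\la(z).$$
These functions are continuous from $X\times\PP$ to $[-\infty,+\infty[$ and bounded from above. The Poincar\'e--Lelong equation reads $dd^ch=[C]-D\omega$, and similarly on each fibre. We include a proof of the following standard identity.

\begin{lem}\label{psi}
$L(\la)+\log d=\int\psi(\la,\cdot)\,d\mu_\la$.
\end{lem}

\proof We omit $\la$, and first check that
\begin{equation}\label{jac}
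d\cdot\Jac f(z)=|\det F'(z)|\,\big(\|z\|/\|F(z)\|\big)^{k+1}.
\end{equation}
By homogeneity and by unitary changes of coordinates in the source and the target, we may assume that $z=e_0$ and $F(e_0)=re_0$ with $r>0$. Euler's identity gives $F'(e_0)e_0=dr\,e_0$. Thus $F'(e_0)$ is block triangular, with diagonal blocks $dr$ and a $k\times k$ matrix $A$. In the affine chart $z_0=1$ the differential of $f$ at the origin is $A/r$, and \eqref{jac} follows.

By \eqref{G} and \eqref{jac}, $\log\Jac f+\log d=\psi+(k+1)(g\circ f-g)$. The last term has zero integral because $\mu$ is invariant. \qed

\subsection{Repelling cycles}

Let $R_n(\la)$ be the set of repelling periodic points of $f_\la$ of period $n$. Briend and Duval \cite[Theorems 1 and 2]{BD} proved that, for each $\la$, the exponents of $\mu_\la$ are positive (so that $L\ge0$) and that
\begin{equation}\label{equi}
d^{-kn}\sum_{z\in R_n(\la)}\delta_z\longrightarrow\mu_\la\quad\text{weakly}.
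\end{equation}
The period may be required to equal $n$ or only to divide $n$, since the two sets differ by $O(d^{kn/2})$ points. One may also keep only the points in the support of $\mu_\la$ (see the proof of \cite[Proposition 2.2]{BBD}). Any of these conventions can be used below.

\section{From the motion of cycles to the mean value property}

\begin{defi}
The repelling cycles of period $n$ move holomorphically over $U$ if there are holomorphic maps $\alpha_{n,j}:U\to\PP$ such that $R_n(\la)=\{\alpha_{n,j}(\la)\}_j$ for every $\la\in U$.
\end{defi}

By the implicit function theorem, two of these maps which agree at a point agree nearby. When $U$ is connected we may therefore discard repetitions, and the $\alpha_{n,j}(\la)$ then list each point of $R_n(\la)$ exactly once, for every $\la$.

\begin{theo}\label{motion}
Let $\fL$ be a holomorphic family of endomorphisms of $\PP$ of degree $d\ge2$. If the repelling cycles of every period $n\ge n_0$ move holomorphically over an open set $U\subset X$, then $L$ is pluriharmonic on $U$.
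\end{theo}

The proof rests on the inequality announced in the Introduction.

\begin{lem}\label{harnack}
Let $u\ge0$ be harmonic on $\{|\zeta|<2\}$ and let $t>0$. Then
$$\min(u(0),t)\le\frac1{2\pi}\int_0^{2\pi}\min\big(u(e^{i\theta}),3t\big)\,d\theta\le\min(u(0),3t).$$
\end{lem}

\proof The upper bound holds because $u$ has mean $u(0)$. For the lower bound, choose $s\in[0,1]$ such that $su(0)=\min(u(0),t)$. On the unit circle Harnack's inequality gives $su\le3su(0)\le3t$, and hence $su\le\min(u,3t)$. Take the mean. \qed

\noindent\underline{Proof of Theorem \ref{motion}}. We may assume that $U=X$ is a ball as in Section 1. Choose a constant $M$ such that $u:=M-\psi\ge0$ on $X\times\PP$.

{\em The function $u$ is pluriharmonic along each $\alpha_{n,j}$.} Indeed, let $a(\la)$ be a local holomorphic lift of $\alpha_{n,j}(\la)$ to $\CC^{k+1}\setminus\{0\}$. Then $F_\la^n(a(\la))=c(\la)a(\la)$, where $c$ is holomorphic and does not vanish. By \eqref{G}, $(d^n-1)G_\la(a(\la))=\log|c(\la)|$, so that
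$$u(\la,\alpha_{n,j}(\la))=M-\log|\det F'_\la(a(\la))|+\frac{D}{d^n-1}\log|c(\la)| .$$
The determinant does not vanish, since a repelling periodic point is not critical.

{\em The function $L$ has the mean value property.} For $t>0$ we set
$$m_{t,n}(\la):=d^{-kn}\sum_j\min\big(u(\la,\alpha_{n,j}(\la)),t\big),\qquad m_t(\la):=\int\min\big(u(\la,\cdot),t\big)\,d\mu_\la .$$
Take $\la_0$ and $w$ such that $\la_0+\zeta w\in X$ for $|\zeta|<2$. Applying Lemma \ref{harnack} on this disc to each $u(\la,\alpha_{n,j}(\la))$, and summing over $j$, we get
\begin{equation}\label{sandwich}
m_{t,n}(\la_0)\le\frac1{2\pi}\int_0^{2\pi}m_{3t,n}(\la_0+e^{i\theta}w)\,d\theta\le m_{3t,n}(\la_0).
\end{equation}
Since $\min(u,t)$ is finite and continuous, \eqref{equi} shows that $m_{t,n}\to m_t$ pointwise. Moreover $0\le m_{t,n}\le t\,d^{-kn}\#R_n(\la_0)$, which is bounded in $n$. By dominated convergence, \eqref{sandwich} holds with $m_t$ and $m_{3t}$ in place of $m_{t,n}$ and $m_{3t,n}$. As $t\to\infty$, both increase to $M-\log d-L$, by Lemma \ref{psi}. Monotone convergence now gives
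$$L(\la_0)=\frac1{2\pi}\int_0^{2\pi}L(\la_0+e^{i\theta}w)\,d\theta .$$

To conclude, note that $L$ is a Borel function with $0\le L\le M$. Averaging the last identity over $w$ against a smooth radial kernel shows that $L$ is locally equal to its own regularization. Thus $L$ is smooth, and it is harmonic on every complex line. \qed

\begin{rem}{\em
A positive proportion of the cycles is enough. Suppose that, for infinitely many $n$, we have a set ${\cal P}_n$ of holomorphic maps $\alpha$ with $\alpha(\la)\in R_n(\la)$ for all $\la\in X$. Suppose also that ${\cal P}_n$ is stable under the dynamics and that $d^{-kn}\#{\cal P}_n\to\tau>0$. Any cluster value of $d^{-kn}\sum_{\alpha\in{\cal P}_n}\delta_{\alpha(\la)}$ is invariant, has mass $\tau$, and is at most $\mu_\la$. By ergodicity it equals $\tau\mu_\la$; this observation is due to Berteloot (see \cite[Section 4]{BBu}). The proof above then applies with $\tau m_t$ in place of $m_t$. We obtain the implication $7)\Rightarrow1)$ of \cite[Theorem 4.1]{BBu} without the approximation theorem of \cite{BDM}.}
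\end{rem}

\section{The formulas for $L$ and $dd^cL$}

\begin{theo}\label{formula}
Let $\fL$ be a holomorphic family of endomorphisms of $\PP$ of degree $d\ge2$. For every $\la$, with $g$ and $h$ evaluated at $\la$,
\begin{equation}\label{F1}
\begin{split}
L(\la)+\log d={}&\sum_{j=0}^{k-1}\int_{\PP}g\;T_\la^j\wedge\omega^{k-1-j}\wedge[C_\la]+\int_{\PP}h\,\omega^k\\
&-(k+1)(d-1)\sum_{j=0}^{k}\int_{\PP}g\;T_\la^j\wedge\omega^{k-j}.
\end{split}
\end{equation}
Moreover $T^{k+1}=0$ on $X\times\PP$, and on $X$ we have
\begin{equation}\label{F2}
dd^cL=p_*\big(T^k\wedge[C]\big).
\end{equation}
\end{theo}

\proof We replace $g$ by $g_n$ in Lemma \ref{psi}, and define
$$\psi_n:=h-Dg_n,\qquad L_n(\la):=\int_{\PP}\psi_n(\la,\cdot)\,T_{n,\la}^k-\log d .$$
The only estimate we need is the following one, which is proved afterwards.

\begin{lem}\label{conv}
$|L_n-L|\le(2k+1)D\,\sup|g_n-g|$. In particular $L_n\to L$ uniformly.
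\end{lem}

The identity $T^{k+1}=0$ is the limit of \eqref{van}, by \eqref{BT}.

Next, $dd^c\psi_n=[C]-DT_n$ on $X\times\PP$. As $T_n$ is a smooth closed form, \eqref{van} gives
$$dd^c\big(\psi_nT_n^k\big)=T_n^k\wedge[C].$$
The form $\psi_nT_n^k$ has locally integrable coefficients, so $p_*(\psi_nT_n^k)=L_n+\log d$ by Fubini's theorem. Since $p$ is proper, $p_*$ is weakly continuous and commutes with $dd^c$. Hence $dd^cL_n=p_*(T_n^k\wedge[C])$, and \eqref{F2} follows from Lemma \ref{conv} and \eqref{BT}.

Finally, we fix $\la$, work on $\PP$, and omit $\la$ from $T_{n,\la}$. The smooth closed form $S_n:=\sum_{j=0}^{k-1}T_n^j\wedge\omega^{k-1-j}$ satisfies $dd^c(g_nS_n)=T_n^k-\omega^k$. Testing the equation $dd^ch=[C_\la]-D\omega$ on $g_nS_n$, we find
$$\int h\,T_n^k=\int g_nS_n\wedge[C_\la]+\int h\,\omega^k-D\int g_nS_n\wedge\omega .$$
Subtracting $D\int g_nT_n^k$ from both sides gives \eqref{F1} with $L_n,g_n,T_n$ in place of $L,g,T_\la$. We let $n\to\infty$, using Lemma \ref{conv} on the left. On the right, $g_n\to g$ uniformly and the positive measures against which $g_n$ is integrated converge weakly, by \eqref{BT}. \qed

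\noindent\underline{Proof of Lemma \ref{conv}}. We fix $\la$ and omit it, so that $T$ and $T_n$ now live on $\PP$. Put $\delta:=\sup|g_n-g|$ and $G_n:=d^{-n}\log\|F^n\|$. The smooth functions $v_\varepsilon:=\frac12\log(e^{2\psi_n}+\varepsilon)$ decrease to $\psi_n$ as $\varepsilon\downarrow0$. The function
$$v_\varepsilon+DG_n=\tfrac12\log\big(|\det F'|^2+\varepsilon e^{2DG_n}\big)$$
is p.s.h., so the form $\Theta_\varepsilon:=dd^cv_\varepsilon+DT_n$ is positive.

The closed positive current $S:=\sum_{j=0}^{k-1}T^j\wedge T_n^{k-1-j}$ satisfies $dd^c\big((g-g_n)S\big)=T^k-T_n^k$. Testing this on $v_\varepsilon$ gives
$$\int v_\varepsilon\,T^k-\int v_\varepsilon\,T_n^k=\int(g-g_n)\,(\Theta_\varepsilon-DT_n)\wedge S .$$
The measures $\Theta_\varepsilon\wedge S$ and $DT_n\wedge S$ are positive. Each has mass $kD$, because $T$, $T_n$ and $\Theta_\varepsilon/D$ are cohomologous to $\omega$. The right-hand side is therefore at most $2kD\delta$ in modulus. Letting $\varepsilon\downarrow0$, and recalling that $\int\psi_nT_n^k$ is finite, we obtain by monotone convergence
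$$\Big|\int\psi_n\,T^k-\int\psi_n\,T_n^k\Big|\le2kD\delta .$$
Since $\psi$ and $\psi_n$ differ by a function bounded by $D\delta$, Lemma \ref{psi} completes the proof. \qed

\begin{rem}{\em
Let $B(\la)$ be the last sum in \eqref{F1}. Its pluriharmonicity \cite[Theorem 4.5]{BB}, which is the key step of the original proof of \eqref{F2}, was not needed above. It follows in the same way. The smooth functions $B_n:=p_*\big(g_n\sum_{j=0}^kT_n^j\wedge\omega^{k-j}\big)$ are uniformly bounded and converge pointwise to $B$, and $dd^cB_n=p_*(T_n^{k+1}-\omega^{k+1})=0$.}
\end{rem}

\end{document}
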